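\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bdd}{\mathrm{b}}
\newcommand{\fD}{\mathscr{D}}
\newcommand{\fS}{\mathscr{S}}
\newcommand{\cme}{\mathscr{C}_{\textup{elev}}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title[Overturning internal fronts]{Overturning internal fronts: a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Walsh, and Wheeler proved that the interface overturns along their global curve of elevation bores in a two-layer channel. They exclude stagnation by means of free boundary regularity theory, monotonicity formulas, and a classification of blowup limits. We give a short proof based on the maximum principle. It shows directly that an elevation bore with slope at most $M$ has relative speed at least $c(M)>0$ in both fluids. The main tool is an explicit function of the speed, flow angle, and height which has no local minimum, either inside the layers or on the interface.
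\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A front traveling along the interface between two fluids can be steep without breaking. Dias and Vanden-Broeck~\cite{dias2003} computed a family of such fronts, called bores, and saw the interface become vertical and then fold over while remaining smooth. Observations of this kind are hard to confirm. Global bifurcation theory produces long curves of steady waves, even in formulations that permit overhanging profiles~\cite{constantin2016}, but it seldom says which of several degeneracies comes first. For periodic waves with constant vorticity, Cadiot and Haziot~\cite{cadiot2026} recently settled this for one choice of parameters with the aid of a computer.

A global curve $\cme$ of elevation bores was constructed by Chen, Walsh, and Wheeler~\cite{cww2020,cwwGlobal}. They showed that along it the horizontal velocity relative to the front tends to zero somewhere on the interface. Either the flow direction becomes vertical, or the fluid comes to rest. Using Caffarelli's regularity theory~\cite{caffarelli1987}, they reduced the second possibility to a point at which both fluids are at rest, and they conjectured that no such point forms. The same authors proved this conjecture in~\cite{cwwExtreme}. They pass to a limiting variational solution, estimate the decay of its energy, and apply the monotonicity formulas of Alt--Caffarelli--Friedman~\cite{acf1984} and of V\u{a}rv\u{a}ruc\u{a}--Weiss type~\cite{vw2011}. A classification of the blowup limits then shows that the free boundary is flat at the stagnation point, which conflicts with a lower bound of Oddson~\cite{oddson1968}. We know of no other proof.

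The present paper replaces both the reduction to double stagnation and its exclusion by a pointwise estimate for smooth bores. The estimate is proved with the maximum principle and one application of Green's identity. It involves no weak solutions, limiting arguments, or regularity theory for free boundaries.

\subsection{The internal wave problem}

We use the dimensionless formulation of~\cite{cwwExtreme}. Fluids with densities $\rho_1\ge\rho_2>0$ occupy the layers
\[
  \fD_1=\{-h_1<y<\eta(x)\},\qquad \fD_2=\{\eta(x)<y<h_2\},\qquad h_1+h_2=1,
\]
which meet along the interface $\fS=\{y=\eta(x)\}$. Write $\fD=\fD_1\cup\fD_2$, and let a subscript $i$ on a function denote its restriction to $\fD_i$. Set
\[
  F^2=\frac{\sqrt{\rho_1}-\sqrt{\rho_2}}{\sqrt{\rho_1}+\sqrt{\rho_2}},\qquad
  H=\frac{\sqrt{\rho_1}}{\sqrt{\rho_1}+\sqrt{\rho_2}}=\frac{1+F^2}{2},\qquad
  \kappa=2(\sqrt{\rho_1}+\sqrt{\rho_2})^2 .
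\]
Here $F$ is the Froude number, and $H$ will be the downstream depth of the lower layer. The pseudo stream function $\psi$ solves
\begin{equation}\label{problem}
\left\{
\begin{aligned}
  \Delta\psi&=0 &\quad&\text{in }\fD,\\
  \psi&=0 &&\text{on }\fS,\\
  |\nabla\psi_2|^2-|\nabla\psi_1|^2&=\kappa\,(y-F^2/2) &&\text{on }\fS,\\
  \psi&=h_1\sqrt{\rho_1} &&\text{on the bed }y=-h_1,\\
  \psi&=-h_2\sqrt{\rho_2} &&\text{on the lid }y=h_2,\\
  \eta\to0,\quad\nabla\psi_i&\to(0,-\sqrt{\rho_i}) &&\text{as }x\to-\infty.
\end{aligned}
\right.
\end{equation}
When $\rho_2<\rho_1$ we have $\kappa=2(\rho_1-\rho_2)/F^2$, so the third line is the usual dynamic condition. When $\rho_2=\rho_1$ its right-hand side is $8\rho_1y$, and \eqref{problem} is the Boussinesq limit. Fix $\alpha\in(0,1)$. A solution is \emph{classical} if $\eta\in C_\bdd^{2+\alpha}(\R)$ and $\psi_i\in C_\bdd^{2+\alpha}(\overline{\fD_i})$, where the subscript $\bdd$ means that the H\"older norm is finite.

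\begin{definition}
An \emph{elevation bore} is a classical solution of~\eqref{problem} such that
\[
  \eta'>0\ \text{ on }\R,\qquad \partial_y\psi_i<0\ \text{ on }\overline{\fD_i},\qquad \lim_{x\to+\infty}\eta(x)=H-h_1 .
\]
Its \emph{slope} is the number $\sup\eta'$.
\end{definition}

\subsection{Main results}

Our goal is the following result, which is \cite[Theorem~1.1]{cwwExtreme}.

\begin{theorem}[Overturning]\label{overturning theorem}
Let $0<\rho_2\le\rho_1$. Problem~\eqref{problem} has a global $C^0$ curve of elevation bores
\[
  \cme=\{(\psi(s),\eta(s),h_1(s)) : s\in(-\infty,0)\}.
\]
If $\rho_2<\rho_1$, then
\begin{equation}\label{overturning}
  \lim_{s\to-\infty}\sup\partial_x\eta(s)=\infty .
\end{equation}
\end{theorem}

As in~\cite{cwwExtreme}, the curve for $\rho_2<\rho_1$ is the one constructed in~\cite{cwwGlobal}. We deduce~\eqref{overturning} from an estimate that holds for every elevation bore, whether or not it lies on this curve.

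\begin{theorem}[No stagnation at bounded slope]\label{no stagnation theorem}
Let $0<\rho_2<\rho_1$ and $M>0$. There is a constant $c=c(\rho_1,\rho_2,M)>0$ such that every elevation bore with slope at most $M$ satisfies
\[
  -\partial_y\psi_i\ge c\quad\text{on }\overline{\fD_i},\qquad i=1,2 .
\]
\end{theorem}

For $\rho_1=\rho_2$, Theorem~\ref{overturning theorem} asserts only that the curve exists. It is global in the same sense as in \cite[Theorem~2.4]{cwwExtreme}: it leaves from a laminar flow, and at its other end either the slope is unbounded or $h_1\to0$. We do not treat the theorems on gravity currents in~\cite{cwwExtreme}, and we use no result from that paper.

\subsection{Outline of the argument and plan of the paper}

Let $q=|\nabla\psi|$, and let $\theta$ be the inclination of the streamlines. After a rescaling, the dynamic condition reads $q_2^2-q_1^2=y$. The two layers are linked by one further relation: the normal derivative of $\log q$ is the curvature of $\fS$, whichever side it is computed from.

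To exclude double stagnation we must bound $q_1^2+q_2^2$ from below on $\fS$. This sum equals both $2q_1^2+y$ and $2q_2^2-y$. Hence the function
\[
  P=\log(2q^2\pm y)+k\theta ,
\]
with the plus sign below the interface and the minus sign above it, is continuous across $\fS$. If $P$ had a minimum on $\fS$, then the upper fluid would force the curvature to be positive and the lower fluid would force it to be negative. Away from $\fS$ the logarithm has to be modified so that it remains defined. Once that is done, a large $k$ also prevents interior minima. So $P$ is controlled by its values on the walls and at infinity. A second comparison of the curvature from the two sides shows that neither fluid can stagnate alone.

Section~\ref{preliminaries section} records the results that we quote. Section~\ref{overturning section} contains the whole proof of Theorem~\ref{no stagnation theorem} and of~\eqref{overturning}. Section~\ref{boussinesq section} is needed only for the existence statement when $\rho_1=\rho_2$. In~\cite{cwwExtreme} this is obtained by indicating how to adapt the proofs in~\cite{cwwGlobal}; here we derive it from the case $\rho_2<\rho_1$.

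Several ingredients are borrowed. The variables $\log q$ and $\theta$ are Levi-Civita's. For a single fluid, maximum principles for combinations of the velocity and the height were used by Spielvogel~\cite{spielvogel1970}, Amick~\cite{amick1987}, and Strauss and Wheeler~\cite{sw2016}; see also \cite{sperb1981,desilva2008} for the general technique. The two observations in Lemma~\ref{boundary lemma} appear in~\cite{cwwExtreme}. The energy bound of that paper, like our Lemma~\ref{height lemma}, rests on the fact that the squared complex velocity lies in a sector narrower than a half-plane. The collapse $h_1\to0$ is excluded in \cite[Lemma~5.22]{cwwGlobal}, for which Lemma~\ref{flux lemma} is a direct substitute. The function $P$ and its minimum principle appear to be new.

\section{Preliminaries}\label{preliminaries section}

\subsection{Notation}

We write $t_\pm=\max\{\pm t,0\}$, and $B_r(z)$ is the disk with center $z$ and radius $r$. The bed and the lid are the \emph{walls}. A bound $u\ge c$ holds \emph{at infinity} if $\liminf u\ge c$ as $|x|\to\infty$, uniformly in $y$, and similarly for upper bounds. Convergence of bores, and continuity of curves of bores, refer to $(\eta,h_1)\in C_\bdd^{2+\alpha}(\R)\times\R$. By Schauder theory, $\psi$ then also converges in $C_\bdd^{2+\alpha}$ once the layers are flattened.

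\subsection{Some tools from elliptic theory}

We use the maximum principle in the following standard form. Let $U$ be an open subset of a horizontal strip. If $u\in C^0(\overline U)$ is bounded, superharmonic in $U$, and nonnegative on $\partial U$, then $u\ge0$ in $U$.

In Section~\ref{boussinesq section} only, we also need Hopf's lemma, the Schauder estimates for the Dirichlet problem \cite[Chapter~6 and Section~8.11]{gt2001}, and the next two estimates. Let $u\in H^1(B_{2r}(z))$ be a bounded weak solution of $\nabla\cdot(a\nabla u)=\nabla\cdot\mathbf f$, where $a>0$, and $a$, $1/a$, and $\mathbf f$ are bounded.
\begin{enumerate}[label=\rm(E\arabic*)]
\item\label{degiorgi} For some $\sigma\in(0,1)$, $u$ is bounded in $C^\sigma(B_r(z))$ \cite[Theorem~8.24]{gt2001}.
\item\label{transmission} Let $j\ge1$. Suppose that $a$ and $\mathbf f$ are $C^{j-1+\sigma}$ on each closed side of a $C^{j+\sigma}$ graph through $z$. Then $u$ is bounded in $C^{j+\sigma}$ on each side within $B_r(z)$; see, for instance, \cite{zhuge2021}.
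\end{enumerate}
The bounds depend only on $r$, the exponents, and the norms in the hypotheses.

\subsection{The curve \texorpdfstring{$\cme$}{C\_elev}}

Our only input from the theory of bores is the existence theorem \cite[Theorem~5.1]{cwwGlobal}, also stated as \cite[Theorem~1.1]{cww2020}. The stream function there differs from ours by the factor $\sqrt{\rho_i}$ in $\fD_i$.

\begin{theorem}[Large-amplitude bores]\label{existence theorem}
For $0<\rho_2<\rho_1$, there is a global $C^0$ curve $\cme=\{(\psi(s),\eta(s),h_1(s)):s<0\}$ of elevation bores with the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{origin part} \textup{(Laminar origin)} $(\eta(s),h_1(s))\to(0,H)$ as $s\nearrow0$.
\item\label{stagnation part} \textup{(Horizontal stagnation)} $\min_{i=1,2}\inf_{\fS(s)}|\partial_y\psi_i(s)|\to0$ as $s\to-\infty$.
\end{enumerate}
\end{theorem}

\section{Overturning bores}\label{overturning section}

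\subsection{Speed and flow angle}\label{normalization section}

Consider an elevation bore with $0<\rho_2\le\rho_1$ and slope at most $M$. Divide $\psi$ by $\sqrt\kappa$ and move the origin up by $F^2/2$, keeping the same names for all variables. With $q=|\nabla\psi|>0$, the dynamic condition becomes
\begin{equation}\label{bernoulli}
  q_2^2-q_1^2=y\qquad\text{on }\fS .
\end{equation}
Now $\psi=m_1$ on the bed and $\psi=-m_2$ on the lid, where
\begin{equation}\label{fluxes}
  m_1=\frac{h_1H}{\sqrt2},\qquad m_2=\frac{(1-h_1)(1-H)}{\sqrt2},
\end{equation}
and throughout the channel $|y|\le2$ and $|\psi|\le1$. Fix
\[
  0<m\le\min\{m_1,m_2\},\qquad \beta=\arctan M<\pi/2 .
\]
Until Section~\ref{proof section}, all constants depend only on $m$ and $\beta$.

Let $v=\log q$, and define $\theta\in(-\pi/2,\pi/2)$ by
\[
  -\psi_y-i\psi_x=e^{v-i\theta}.
\]
The left-hand side is holomorphic in each layer. Thus $v$ and $\theta$ are harmonic there, and
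\begin{equation}\label{CR}
  v_x=-\theta_y,\qquad v_y=\theta_x .
\end{equation}
On $\fS$ we have $\theta_1=\theta_2=\arctan\eta'$. The unit tangent and upward unit normal to $\fS$ are $\tau=(\cos\theta,\sin\theta)$ and $\nu=(-\sin\theta,\cos\theta)$, and its curvature is $\gamma=\partial_\tau\theta$. Writing \eqref{CR} and $\nabla\psi$ in this frame gives
\begin{equation}\label{frame}
  \partial_\nu v_i=\gamma,\qquad \partial_\nu\theta_i=-\partial_\tau v_i,\qquad \partial_\nu\psi_i=-q_i\qquad\text{on }\fS,\quad i=1,2.
\end{equation}

\begin{lemma}[Angle and wall bounds]\label{boundary lemma}
We have $0\le\theta\le\beta$ in $\fD$. On the walls and at infinity, $m\le q\le1$. In particular, $v$ is bounded.
\end{lemma}

\begin{proof}
As $x\to\pm\infty$, the layer $\fD_i$ tends to a strip of some thickness $d_i$, where $d_1\in\{h_1,H\}$ and $d_2=1-d_1$. A bounded harmonic function on a strip that is constant on each side is affine. The $C_\bdd^{2+\alpha}$ bound therefore gives $\nabla\psi_i\to(0,-m_i/d_i)$ uniformly in $y$, and $m\le m_i/d_i\le1$ by~\eqref{fluxes}.

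Since $\theta=0$ on the walls and $0\le\theta\le\beta$ on $\fS$, the maximum principle gives the first claim. It follows that $\theta_y$ has one sign on each wall. By~\eqref{CR}, $q$ is monotone along each wall, so it lies between its two limits.
\end{proof}

\subsection{Excluding double stagnation}

Define
\[
  Y=\begin{cases}-y&\text{in }\fD_1,\\ \phantom{-}y&\text{in }\fD_2,\end{cases}
  \qquad\quad t=\frac{Y}{q^2},\qquad\quad T=\frac{2}{m^2\cos\beta}>1 .
\]
By~\eqref{bernoulli}, $q_i^2-Y_i$ is the squared speed on the opposite side of $\fS$. Consequently,
\begin{equation}\label{traces}
  t_i<1\quad\text{and}\quad 2q_i^2-Y_i=q_1^2+q_2^2\qquad\text{on }\fS,\quad i=1,2.
\end{equation}

\begin{lemma}[Height and speed]\label{height lemma}
We have $t\le T$ in $\fD$.
\end{lemma}

\begin{proof}
The function $q^2\cos(2\theta-\beta)$ is the real part of $e^{i\beta}e^{2(v-i\theta)}$, so
\[
  u=Tq^2\cos(2\theta-\beta)-Y
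\]
is bounded and harmonic in each layer. Since $|2\theta-\beta|\le\beta$, we have $u\ge2q^2/m^2-Y$. This is nonnegative on the walls by Lemma~\ref{boundary lemma} and on $\fS$ by~\eqref{traces}. Hence $0\le u\le Tq^2-Y$ in $\fD$.
\end{proof}

We continue the function $\log(2-t)$ past $t=1$ by its quadratic Taylor polynomial:
\[
  \Phi(t)=\begin{cases}\log(2-t)&\text{for }t\le1,\\ (1-t^2)/2&\text{for }t\ge1.\end{cases}
\]
Then $\Phi\in C^2(\R)$, and checking the two formulas separately shows that
\begin{equation}\label{Phi bounds}
  \Phi'<0,\qquad \frac{\Phi''}{(\Phi')^2}\le-\frac1{T^2},\qquad -t\Phi'\le T^2,\qquad \Phi\le\log(2+t_-)\qquad\text{for }t\le T .
\end{equation}
Our auxiliary function is
\[
  P=2v+\Phi(t)+k\theta,\qquad k=4T^2 .
\]
It is $C^2$ in each layer and $C^1$ up to the boundary. By~\eqref{traces}, it equals $\log(2q^2-Y)+k\theta$ near $\fS$ and is continuous across $\fS$.

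\begin{theorem}[Minimum principle]\label{minimum theorem}
The function $P$ has no local minimum in $\fD\cup\fS$. Consequently, there is $\delta=\delta(m,\beta)\in(0,m^2/5]$ such that, in each closed layer,
\begin{equation}\label{first bound}
  q^2\ge2\delta\qquad\text{wherever }Y\ge-\delta .
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $P$ has a local minimum at a point of $\fS$. On either side put $E=2q^2-Y>0$ and $\mu=kE/(4q^2)>0$. By~\eqref{frame},
\begin{align*}
  E\,\partial_\nu P&=4q^2\gamma-Y_y\cos\theta-kE\,\partial_\tau v,\\
  E\,\partial_\tau P&=4q^2\partial_\tau v-Y_y\sin\theta+kE\gamma .
\end{align*}
At the minimum $\partial_\tau P=0$. Adding $\mu$ times the second line to the first eliminates $\partial_\tau v$:
\[
  E\,\partial_\nu P=4q^2(1+\mu^2)\gamma-Y_y(\cos\theta+\mu\sin\theta).
\]
The last parenthesis is positive because $0\le\theta<\pi/2$. On the upper side $\partial_\nu P\ge0$ and $Y_y=1$, so $\gamma>0$. On the lower side $\partial_\nu P\le0$ and $Y_y=-1$, so $\gamma<0$. This is a contradiction.

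Next consider a critical point of $P$ in $\fD$. Since $Y$ and $v$ are harmonic, differentiating $t=Ye^{-2v}$ gives
\begin{equation}\label{t derivatives}
  \nabla t=e^{-2v}\nabla Y-2t\nabla v,\qquad \Delta t=-4\nabla t\cdot\nabla v-4t|\nabla v|^2 .
\end{equation}
At the critical point, $\Phi'\nabla t=-2\nabla v-k\nabla\theta$. By~\eqref{CR}, the vectors $\nabla v$ and $\nabla\theta$ are orthogonal and of equal length, whence
\[
  (\Phi')^2|\nabla t|^2=(k^2+4)|\nabla v|^2,\qquad \Phi'\,\nabla t\cdot\nabla v=-2|\nabla v|^2 .
\]
Here $\nabla v\ne0$, since otherwise $\nabla t=0$ too and \eqref{t derivatives} would give $\nabla Y=0$. Using Lemma~\ref{height lemma} and~\eqref{Phi bounds}, we find that
\begin{align*}
  \Delta P=\Phi''|\nabla t|^2+\Phi'\Delta t
  &=\Big((k^2+4)\frac{\Phi''}{(\Phi')^2}+8-4t\Phi'\Big)|\nabla v|^2\\
  &\le(-16T^2+8+4T^2)|\nabla v|^2<0 .
\end{align*}
So the critical point is not a local minimum.

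On the walls and at infinity, Lemmas~\ref{boundary lemma} and~\ref{height lemma} give $P\ge P_0:=\log m^2+\Phi(T)$. An infimum below $P_0$ would be attained in $\fD\cup\fS$, so $P\ge P_0$ everywhere. By the last inequality in~\eqref{Phi bounds},
\[
  2q^2+Y_-\ge e^{P-k\theta}\ge e^{P_0-k\beta}=:5\delta .
\]
This implies~\eqref{first bound}, and $5\delta\le m^2$ because $\Phi(T)<0$.
\end{proof}

\subsection{Lower bounds on the velocity}

By~\eqref{first bound}, the lower fluid can be slow only where $y>\delta$, and at those heights the upper fluid is not slow. We show that a very small minimum of $q_1$ would need a more negative curvature than the upper fluid allows.

\begin{theorem}[Speed bound]\label{speed theorem}
Let $A=\delta^{-3}$ and $K=4A/\cos\beta$. Then $q^2\ge\delta e^{-4K}$ in $\fD$.
\end{theorem}

\begin{proof}
Replacing $\psi(x,y)$ by $-\psi(-x,-y)$ exchanges the layers and preserves \eqref{bernoulli}, \eqref{first bound}, and the bounds in Section~\ref{normalization section}. So it suffices to treat $\fD_1$. Suppose that the claim fails there. Since $y\le2$,
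\[
  0<\varepsilon:=\inf_{\fD_1}q^2e^{Ky}<\delta e^{-2K}.
\]
On the bed, at infinity, and where $y\le\delta$, we have $q_1^2e^{Ky}\ge2\delta e^{-2K}$. As $2v+Ky$ is harmonic, the infimum is attained at a point $z_0\in\fS$ with height greater than $\delta$. There $\partial_\nu(2v_1+Ky)\le0$, so by~\eqref{frame},
\begin{equation}\label{curvature bound}
  2\gamma(z_0)\le-K\cos\beta=-4A .
\end{equation}

Let $f(y)=y+\varepsilon e^{-Ky}$. By~\eqref{bernoulli}, $q_2^2\ge f(y)$ on $\fS$, with equality at $z_0$. Since $\varepsilon<\delta$ and $\varepsilon K<1$, we have $f(\delta)\le2\delta$ and
\[
  \delta\le f\le3,\qquad 0\le f'\le1,\qquad (\log f)''\ge-(f'/f)^2\ge-\delta^{-2}\qquad\text{on }[\delta,2].
\]
On $U=\fD_2\cap\{y>\delta\}$, where $-1\le\psi\le0$ and $q^2\ge2\delta$, consider the bounded function
\[
  G=2v-\log f(y)-A(2\psi+\psi^2)\ \ge\ \log\frac{q^2}{f(y)}+A|\psi| .
\]
It is superharmonic, because
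\[
  \Delta G=-(\log f)''-2Aq^2\le\delta^{-2}-4A\delta<0 .
\]
It is also nonnegative on $\partial U$. Indeed, $q^2\ge f$ on $\fS$ and on $\{y=\delta\}$, while on the lid $A|\psi|\ge Am\ge\delta^{-2}\ge\log(3/(2\delta))$. Thus $G\ge0$ in $U$. Since $G(z_0)=0$, we conclude from \eqref{frame} and~\eqref{curvature bound} that, at $z_0$,
\[
  0\le\partial_\nu G=2\gamma-\frac{f'}{f}\cos\theta+2A\sqrt f\le-4A+2\sqrt3\,A<0,
\]
a contradiction.
\end{proof}

\subsection{Proof of overturning}\label{proof section}

It remains to choose $m$ independently of the bore. This is the one step of the estimate that needs distinct densities.

\begin{lemma}[Flux bound]\label{flux lemma}
If $\rho_2<\rho_1$, then $m_1$ and $m_2$ have a positive lower bound depending only on $\rho_1$ and $\rho_2$.
\end{lemma}

\begin{proof}
Since $h_1<H$, \eqref{fluxes} gives $m_2\ge(1-H)^2/\sqrt2$. It also bounds $m_1$ when $h_1\ge1/2$, so assume $h_1<1/2$. Put $r=F^2/8>0$. In the present coordinates, $\eta$ increases from $-4r$ to $1/2-h_1>0$. Hence there is a point $z\in\fS$ at height $-2r$, and $B_r(z)$ lies between the walls. By~\eqref{bernoulli}, $q_1^2\ge-y\ge r$ on $\fS\cap B_r(z)$.

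Choose $0\le\zeta\in C_c^\infty(B_r(z))$ with $\zeta=1$ on $B_{r/2}(z)$ and $\|\Delta\zeta\|_{L^1}\le C$, where $C$ is an absolute constant. The length of $\fS\cap B_{r/2}(z)$ is at least $r$, and $0\le\psi\le m_1$ in $\fD_1$. Green's identity therefore yields
\[
  r^{3/2}\le\int_\fS\zeta q_1\,d\ell=\int_{\fD_1}\psi\,\Delta\zeta\,dx\,dy\le Cm_1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{no stagnation theorem}]
By Lemma~\ref{flux lemma}, we may take $m=m(\rho_1,\rho_2)$. Theorem~\ref{speed theorem} then gives $-\psi_y=q\cos\theta\ge\sqrt\delta\,e^{-2K}\cos\beta$. In the original variables, the claim holds with $c=\sqrt{\kappa\delta}\,e^{-2K}\cos\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{overturning theorem} for $\rho_2<\rho_1$]
Let $\cme$ be the curve in Theorem~\ref{existence theorem}, and let $M>0$. By part~\ref{stagnation part} of that theorem, the conclusion of Theorem~\ref{no stagnation theorem} fails for all sufficiently negative $s$. For all such $s$ we must have $\sup\partial_x\eta(s)>M$. Since $M$ was arbitrary, \eqref{overturning} follows.
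\end{proof}

\section{The curve in the Boussinesq limit}\label{boussinesq section}

We now obtain the curve for $\rho_1=\rho_2$ as a limit of the curves for $\rho_2<\rho_1$. In the variables of Section~\ref{normalization section}, the problem depends only on $h=h_1$ and $H$, where $0<h<H$, and the Boussinesq case is $H=1/2$. The bed is at height $b=1/2-h-H$, and the depth $\eta-b$ increases from $h$ to $H$. Call a bore \emph{centered} if $\eta(0)-b=(h+H)/2$.

We will use the classical conjugate flow calculation; see \cite[Appendix~A]{laget1997}. The flow force
\[
  \FF=\int_b^{b+1}(\psi_y^2-\psi_x^2)\,dy-\frac{\eta^2}{2}
\]
does not depend on $x$. Indeed, $\partial_x(\psi_y^2-\psi_x^2)=2\partial_y(\psi_x\psi_y)$ in $\fD$, so its derivative is $(q_2^2-q_1^2-\eta)\eta'=0$. At an end of the channel where the lower depth tends to $d$, its value is
\begin{equation}\label{flow force}
  \FF(d)=\frac{m_1^2}{d}+\frac{m_2^2}{1-d}-\frac{(b+d)^2}{2}=\FF(h)+\frac{(d-h)^2(d-H)^2}{2d(1-d)},
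\end{equation}
the second equality following from~\eqref{fluxes} by partial fractions. Differentiating twice in $d$ gives
\begin{equation}\label{supercritical}
  \frac{2m_1^2}{d^3}+\frac{2m_2^2}{(1-d)^3}>1\qquad\text{for }d\in\{h,H\}.
\end{equation}

\begin{lemma}[Compactness]\label{compactness lemma}
Consider a sequence of centered elevation bores with slopes at most $M$, whose parameters tend to $(h,1/2)$ with $0<h\le1/2$. If $h=1/2$, then the interfaces tend to a horizontal line in $C_\bdd^{2+\alpha}$. If $h<1/2$, then a subsequence converges to a centered elevation bore with parameters $(h,1/2)$.
\end{lemma}

\begin{proof}
The interfaces stay a fixed distance from the walls, and Theorem~\ref{speed theorem} bounds $q$ uniformly from below. For an upper bound, let $\chi$ be the indicator function of $\fD_2$ and put $p=q^2-y\chi$, which is continuous across $\fS$. The function $p+|\psi|$ is subharmonic in each layer, and at most $4$ on the walls and at infinity. At a maximum on $\fS$, \eqref{frame} gives
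\[
  2q_1^2\gamma-q_1\ge0\ge2q_2^2\gamma-\cos\theta+q_2 .
\]
Then $\gamma>0$ and $q_2\le1$, so $p\le3$ there. Hence $p\le4$ and $q^2\le6$ everywhere.

By~\eqref{CR}, $2q^2\nabla\theta=(p_y+\chi,-p_x)$. As $p$ and $\theta$ are Lipschitz, $\nabla\cdot(2q^2\nabla\theta)=\partial_x\chi$ weakly in the channel. Thus \ref{degiorgi} bounds $\eta'=\tan\theta|_\fS$ uniformly in some $C^\sigma$. A bound for $\eta$ in $C^{j+\sigma}$ gives one for $\psi_i$ in $C^{j+\sigma}$ by the Schauder estimates, and then one for $\eta'$ in $C^{j+\sigma}$ by~\ref{transmission}. So $\eta$ and $\psi_i$ are uniformly bounded in $C^{3+\sigma}$. If $h=1/2$, the oscillation of $\eta$ tends to $0$, and the claim follows by interpolation.

If $h<1/2$, a subsequence converges locally to a solution with $\eta'\ge0$, $\psi_y<0$, and flow force $\FF(h)$. By~\eqref{flow force} and the centering, its limiting depths are $h$ upstream and $1/2$ downstream. The interfaces are monotone and their end values converge to those of the limit, so they converge uniformly. By interpolation they converge in $C_\bdd^{2+\alpha}$. Finally, the limit has $\eta'>0$. For if $\theta=0$ at a point of $\fS$, then Hopf's lemma gives $\partial_\nu\theta_2>0>\partial_\nu\theta_1$ there. By~\eqref{frame} this means $\partial_\tau(q_2^2-q_1^2)<0$, whereas \eqref{bernoulli} gives $\partial_\tau(q_2^2-q_1^2)=\sin\theta=0$.
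\end{proof}

The next lemma uses the sliding method of Berestycki and Nirenberg~\cite{bn1991}.

\begin{lemma}[Uniqueness]\label{uniqueness lemma}
Two elevation bores $(\psi,\eta)$ and $(\tilde\psi,\tilde\eta)$ with the same parameters $(h,H)$ are horizontal translates of each other.
\end{lemma}

\begin{proof}
For $a\in\R$, let $w_a(x)=\eta(x)-\tilde\eta(x+a)$. We claim that there is an $R>0$, independent of $a$, such that $w_a$ cannot attain a positive global maximum at a point where $x$ and $x+a$ are both greater than $R$ or both less than $-R$.

Otherwise, there are such maxima $\varepsilon_n=w_{a_n}(x_n)>0$ with $x_n$ and $x_n+a_n$ tending to the same end of the channel. Let $d_1=d$ and $d_2=1-d$ be the layer depths at that end, and note that $\varepsilon_n\to0$. The interface of $\psi^n=\tilde\psi(x+a_n,y-\varepsilon_n)$ lies above $\fS$ and touches it at $z_n=(x_n,\eta(x_n))$. The function $u_n=(\psi^n-\psi)/\varepsilon_n$ is harmonic on the intersection of the two lower layers ($i=1$) and on that of the two upper layers ($i=2$). Each intersection has a curved side, on which $u_n\ge0=u_n(z_n)$. It also has a flat side, on which $u_n$ is a uniformly bounded difference quotient that tends to $m_i/d_i$ locally uniformly in $x-x_n$.

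Compare $u_n$ with the bounded harmonic function that has the same data on the flat side and vanishes on the curved side. By the Schauder estimates, this minorant, translated by $x_n$, converges locally in $C^1$ up to the boundary to an affine function with gradient of length $m_i/d_i^2$. Writing $\tilde q=|\nabla\psi^n|$, we obtain at $z_n$
\[
  \frac{\tilde q_1-q_1}{\varepsilon_n}\ge\frac{m_1}{d_1^2}-o(1),\qquad
  \frac{q_2-\tilde q_2}{\varepsilon_n}\ge\frac{m_2}{d_2^2}-o(1),\qquad q_i,\tilde q_i\to\frac{m_i}{d_i}.
\]
But \eqref{bernoulli} gives $(\tilde q_1^2-q_1^2)+(q_2^2-\tilde q_2^2)=\varepsilon_n$. This contradicts~\eqref{supercritical} and proves the claim.

Since $w_a$ vanishes at infinity, $w_a\le0$ holds on $\R$ as soon as it holds on $I_a=[-R-a_+,R+a_-]$. This is so when $a$ is large enough that $\tilde\eta(a/2)>\eta(R)$ and $\eta(-a/2)<\tilde\eta(-R)$, and it fails for very negative $a$. Let $a$ be the least value for which $w_a\le0$. Then $w_a$ has a zero, since otherwise the compactness of $I_a$ would allow us to decrease $a$. By the maximum principle, $\tilde\psi(x+a,y)\ge\psi$ on both intersections of layers. So $\tilde q_1\ge q_1$ and $\tilde q_2\le q_2$ at the touching point, and \eqref{bernoulli} forces equality. By Hopf's lemma, the two flows coincide.
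\end{proof}

\begin{proof}[Proof of Theorem~\ref{overturning theorem} for $\rho_2=\rho_1$]
Choose pairs of distinct densities with $H_n\searrow1/2$. For each integer $M\ge1$, follow the $n$th curve from its laminar origin until the slope first equals $M$. This happens by Theorem~\ref{existence theorem}\ref{origin part} and~\eqref{overturning}. Let $\lambda_{n,M}$ be the value of $h$ at that point. Passing to a diagonal subsequence, we may assume that $\lambda_{n,M}\to\lambda_M$ for every $M$. By Lemma~\ref{compactness lemma}, $0\le\lambda_M<1/2$.

If $\lambda_M<h<1/2$, then for large $n$ the intermediate value theorem provides a bore with parameters $(h,H_n)$ and slope at most $M$. After centering, Lemma~\ref{compactness lemma} yields one with parameters $(h,1/2)$ and slope at most $M$. If $\lambda_M>0$, it also yields one with parameters $(\lambda_M,1/2)$ and slope exactly $M$.

Let $h_*=\inf_M\lambda_M$. For each $h\in(h_*,1/2)$ we now have a centered Boussinesq bore, which is unique by Lemma~\ref{uniqueness lemma}, and the slopes are bounded for $h$ away from $h_*$. Compactness and uniqueness show that this bore depends continuously on $h$ and becomes laminar as $h\nearrow1/2$. If $h_*>0$, uniqueness also forces $\lambda_{M+1}<\lambda_M$, so the slopes are unbounded as $h\searrow h_*$. Reparameterizing $(h_*,1/2)$ by $s\in(-\infty,0)$ gives the global curve $\cme$.
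\end{proof}

\begin{thebibliography}{99}

\bibitem{acf1984}
{\sc H.~W. Alt, L.~A. Caffarelli, and A.~Friedman}, {\em Variational problems with two phases and their free boundaries}, Trans. Amer. Math. Soc., 282 (1984), pp.~431--461.

\bibitem{amick1987}
{\sc C.~J. Amick}, {\em Bounds for water waves}, Arch. Rational Mech. Anal., 99 (1987), pp.~91--114.

\bibitem{bn1991}
{\sc H.~Berestycki and L.~Nirenberg}, {\em On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat., 22 (1991), pp.~1--37.

\bibitem{cadiot2026}
{\sc M.~Cadiot and S.~V. Haziot}, {\em Global bifurcation and the constructive existence of overhanging periodic steady water waves}, arXiv:2607.13567 (2026).

\bibitem{caffarelli1987}
{\sc L.~A. Caffarelli}, {\em A Harnack inequality approach to the regularity of free boundaries. I. Lipschitz free boundaries are $C^{1,\alpha}$}, Rev. Mat. Iberoamericana, 3 (1987), pp.~139--162.

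\bibitem{cww2020}
{\sc R.~M. Chen, S.~Walsh, and M.~H. Wheeler}, {\em Large-amplitude internal fronts in two-fluid systems}, C. R. Math. Acad. Sci. Paris, 358 (2020), pp.~1073--1083.

\bibitem{cwwGlobal}
{\sc R.~M. Chen, S.~Walsh, and M.~H. Wheeler}, {\em Global bifurcation for monotone fronts of elliptic equations}, J. Eur. Math. Soc., doi:10.4171/JEMS/1561; arXiv:2005.00651.

\bibitem{cwwExtreme}
{\sc R.~M. Chen, S.~Walsh, and M.~H. Wheeler}, {\em Extreme internal waves: gravity currents and overturning fronts}, arXiv:2511.05329 (2025).

\bibitem{constantin2016}
{\sc A.~Constantin, W.~Strauss, and E.~V\u{a}rv\u{a}ruc\u{a}}, {\em Global bifurcation of steady gravity water waves with critical layers}, Acta Math., 217 (2016), pp.~195--262.

\bibitem{desilva2008}
{\sc D.~De~Silva}, {\em Bernstein-type techniques for 2D free boundary graphs}, Math. Z., 260 (2008), pp.~47--60.

\bibitem{dias2003}
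{\sc F.~Dias and J.-M. Vanden-Broeck}, {\em On internal fronts}, J. Fluid Mech., 479 (2003), pp.~145--154.

\bibitem{gt2001}
{\sc D.~Gilbarg and N.~S. Trudinger}, {\em Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{laget1997}
{\sc O.~Laget and F.~Dias}, {\em Numerical computation of capillary-gravity interfacial solitary waves}, J. Fluid Mech., 349 (1997), pp.~221--251.

\bibitem{oddson1968}
{\sc J.~K. Oddson}, {\em On the boundary point principle for elliptic equations in the plane}, Bull. Amer. Math. Soc., 74 (1968), pp.~666--670.

\bibitem{sperb1981}
{\sc R.~P. Sperb}, {\em Maximum principles and their applications}, Academic Press, New York, 1981.

\bibitem{spielvogel1970}
{\sc E.~R. Spielvogel}, {\em A variational principle for waves of infinite depth}, Arch. Rational Mech. Anal., 39 (1970), pp.~189--205.

\bibitem{sw2016}
{\sc W.~A. Strauss and M.~H. Wheeler}, {\em Bound on the slope of steady water waves with favorable vorticity}, Arch. Ration. Mech. Anal., 222 (2016), pp.~1555--1580.

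\bibitem{vw2011}
{\sc E.~V\u{a}rv\u{a}ruc\u{a} and G.~S. Weiss}, {\em A geometric approach to generalized Stokes conjectures}, Acta Math., 206 (2011), pp.~363--403.

\bibitem{zhuge2021}
{\sc J.~Zhuge}, {\em Regularity of a transmission problem and periodic homogenization}, J. Math. Pures Appl., 153 (2021), pp.~213--247.

\end{thebibliography}

\end{document}
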